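# The Non-abelian Chern-Simons Coefficient in the Higgs Phase to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Yang-Mills Chern-Simons Higgs theories with any compact gauge group $G$ and any Higgs representation, in a vacuum where all physical scalars are massive. To every order in perturbation theory, we show that the unbroken gauge field has the same long distance Green functions as in the pure gauge theory of the unbroken group $H$, up to a field rescaling. The $W$ and Higgs bosons thus never correct the Chern-Simons coefficient, as had been conjectured from one-loop examples. For simple $G$ and $\dim H>0$, the one-loop shift can be assigned to a single coefficient of $G$ exactly when the real first Pontryagin class of $G/H$ vanishes. This settles the case of an adjoint Higgs field. There a single coefficient may fail to exist or be fractional, while the levels of the simple factors of $H$ remain integers.

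---

The Chern-Simons coefficient $\kappa$ fixes the statistics of charges in 2+1 dimensions, and for a non-abelian group it must be quantized [1]. In an abelian theory with massive matter, Coleman and Hill proved that it has no correction beyond one loop [2]. In the Higgs phase the parity odd vacuum polarization does receive a complicated correction. This has been traced to gauge invariant "would be" Chern-Simons terms, which imitate the true one when the Higgs field takes its vacuum value [3,4].

In pure $SU(N)$ Yang-Mills Chern-Simons theory, the level $k=4\pi\kappa$ shifts by $N\,{\rm sgn}\,k$ at one loop [5] and is unchanged at two loops [6]. Brandt, Das and Frenkel excluded higher corrections, assuming that axial gauge amplitudes are analytic in the momenta [7]. For the non-abelian Higgs phase, the calculations we know of stop at one loop. Chen et al. [8] and Khare et al. [9] found, for several breaking patterns, that the unbroken group gets the shift it would have in isolation. Following a suggestion in [5], the authors of [9] conjectured a non-abelian Coleman-Hill theorem by which the broken sector never contributes. Kao [10] subtracted the would be terms and obtained a quantized one-loop coefficient for the full group, with the Higgs field in the defining representation of $SU(N)$ or $SO(N)$. He left the adjoint representation open.

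The Coleman-Hill proof does not carry over, because gluon and ghost loops make the vertices non-analytic at zero momentum. Another approach uses the fact that the Chern-Simons density is not gauge invariant, so that its coefficient cannot vary in space. This idea has been applied to theories without a bare Chern-Simons term [11], to background gauge fields [12], and to ultraviolet counterterms [13]. These arguments do not control the finite corrections from massless non-abelian loops.

In this paper we combine that idea with infrared estimates and prove the conjecture to all orders, for every group and representation. We also determine what the would be terms can absorb. This explains why the prescription of Ref. [10] works in the cases treated there, and shows what happens for an adjoint Higgs field.

Let $G$ be compact, with an invariant inner product $(\,,)$ on its Lie algebra $\mathfrak g$. Let $\Phi$ lie in any orthogonal representation, a complex one being regarded as real. The Euclidean Lagrangian is

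$$
{\cal L}=\frac1{4g^2}(F_{\mu\nu},F_{\mu\nu})-\frac{i\kappa}2\epsilon^{\mu\nu\rho}\Big(A_\mu,\partial_\nu A_\rho+\tfrac13[A_\nu,A_\rho]\Big)+\tfrac12|D_\mu\Phi|^2+V(\Phi).\tag1
$$

Here $\kappa\neq0$, and loops are counted at fixed $M=\kappa g^2$. The potential is any invariant polynomial; above degree six, (1) is read as an effective theory. We expand about a minimum $v$ at which the Hessian $V''(v)$ is positive in all directions normal to the gauge orbit.

We use dimensional regularization with a three-dimensional $\epsilon$ tensor, and minimal subtraction. This gives local counterterms and preserves the BRST identities, also with operator insertions [6,14].

Let $H$ be the stabilizer of $v$, and split $\mathfrak g=\mathfrak h\oplus\mathfrak m$ orthogonally. Write $A=a+W$ and the ghost as $c+\eta$ accordingly, and put $\Phi=v+\phi$. We fix the broken directions in an $H$-covariant way [15], by adding the BRST variation $s\Psi$ of

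$$
\Psi=(\bar c,\partial_\mu a_\mu)+\big(\bar\eta,\hat D_\mu W_\mu+\xi\tau\phi-\tfrac12\xi B\big),\qquad s\bar c=b,\quad s\bar\eta=B-[c,\bar\eta].\tag2
$$

Here $\xi>0$, $\hat D=\partial+a$, and $(\tau\phi,X)=(\phi,Xv)$ for $X\in\mathfrak m$.

The second term of $\Psi$ is invariant under local $H$ transformations, so its variation is $H$-invariant and does not contain $c$. The variation of the first term includes a vertex $(\partial_\mu\bar c,[W_\mu,\eta])$. This is the only vertex that changes the number of $\eta$ ghosts. It therefore cannot appear in a Green function of $a,c,\bar c$, and we drop it. After eliminating $B$, we have

$$
{\cal L}={\cal L}_H(a)+{\cal L}_{\rm mass}+(b,\partial_\mu a_\mu)+(\rho_\mu,\hat D_\mu c)-\tfrac12(\sigma,[c,c]).\tag3
$$

The term ${\cal L}_H$ is the pure Yang-Mills Chern-Simons Lagrangian of $H$, with the same $\kappa$ and $g$. We have included BRST sources: $\sigma$ is that of $c$, and $\rho_\mu$ is $\partial_\mu\bar c$ plus that of $a_\mu$.

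The term ${\cal L}_{\rm mass}$ is at least quadratic in $W,\phi,\eta,\bar\eta$, and it is a strictly $H$-invariant density. In particular, the Chern-Simons term contributes to it only $\epsilon(W,\hat DW)$ and $\epsilon(W,[W,W])$, up to a total derivative. Put ${\cal M}(X,Y)=(Xv,Yv)$, which is positive on $\mathfrak m$. The Hermitian parts of the kinetic operators of $W$, $\phi$ and $\eta$ are

$$
\frac{p^2\delta_{\mu\nu}-p_\mu p_\nu}{g^2}+\frac{p_\mu p_\nu}\xi+{\cal M},\qquad p^2+V''(v)+\xi\tau^T\tau,\qquad p^2+\xi{\cal M}.\tag4
$$

All three are positive, so these fields have propagators that are smooth in $p$.

Before computing, we ask which part of the parity odd polarization has an invariant meaning. The would be terms that contribute to it at first order in momentum have the form

$$
\epsilon^{\mu\nu\rho}\big(D_\mu\Phi,\ \omega(\Phi)F_{\nu\rho}\big),\tag5
$$

with $\omega$ equivariant. At $\Phi=v$ this becomes $\epsilon^{\mu\nu\rho}\beta(A_\mu,F_{\nu\rho})$, where $\beta(X,Y)=(Xv,\omega(v)Y)$. Only the symmetric part of $\beta$ enters the quadratic action, and it vanishes on $\mathfrak h\times\mathfrak h$.

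Conversely, let $\Pi$ be any $H$-invariant symmetric form vanishing on $\mathfrak h\times\mathfrak h$. It is the symmetric part of $\beta(X,Y)=\Pi(X_{\mathfrak m},Y_{\mathfrak m}+2Y_{\mathfrak h})$. Since $X\mapsto Xv$ is injective on $\mathfrak m$, this $\beta$ comes from an $H$-invariant $\omega(v)$, which extends equivariantly over the orbit. We may take $\omega$ polynomial. Indeed, Weierstrass approximation followed by averaging over $G$ shows that equivariant polynomials are dense among the equivariant maps on the orbit, and these maps form a finite-dimensional space.

Thus finitely many would be terms absorb everything except the $\mathfrak h\times\mathfrak h$ block, and none of them affects that block. In particular, if $\mathfrak h=0$, the value assigned to the coefficient of $G$ in this way is a convention.

We therefore study the coefficients of $H$, defined as in Refs. [5,8,9]. On a simple ideal $\mathfrak h_j$, let $Z_m(p)$ be the ratio of the odd part of the full inverse gluon propagator to its tree value. Let $\tilde Z(p)p^2$ be the full inverse ghost propagator. Then

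$$
\kappa_j(p)=\kappa\,Z_m(p)\tilde Z(p)^2,\qquad \kappa_j=\lim_{p\to0}\kappa_j(p).\tag6
$$

On the center of $\mathfrak h$ we have $\tilde Z=1$, and $Z_m$ is a matrix. Momenta are called non-exceptional if no proper partial sum of them vanishes. Below, $r$ denotes an integer depending on the order. The main result is the following.

*At every loop order, and at non-exceptional momenta $tp_i$ with $t\to0$, the connected Green functions of $a,c,\bar c$ equal those of the theory without ${\cal L}_{\rm mass}$ after a constant rescaling $a\to Za$, $\bar c\to Z^{-1}\bar c$. The error is $O(t\log^rt)$ relative to canonical scaling. The factor $Z$ is a power series on each simple ideal and equals one on the center. The limits in (6) exist, and*

$$
\kappa_j\ \text{in the Higgs phase}\ =\ \kappa_j\ \text{in the pure gauge theory of }H.\tag7
$$

To prove this, we use the flow equation method [16]. Let $K(q)$ denote the massless propagators $\langle aa\rangle$ and $\langle c\rho\rangle$. Both are of order $1/|q|$ for $|q|\le\Lambda_0\equiv|M|$. Replace $K$ by $K^\Lambda=(1-\chi(q/\Lambda))K$, where $\chi$ is smooth and radial, equals one for $|q|\le\frac12$, and vanishes for $|q|\ge1$.

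Let $L_{\ell,n}$ be the sum of connected amputated $\ell$-loop graphs with $n$ legs of types $a,c,\rho,\sigma$. These functions include all massive lines, and they are smooth for $\Lambda>0$. Let $L'_{\ell,n}$ be the same functions with one BRST invariant insertion of a local operator, coupled to a source $\zeta(x)$.

We write $F=O(\Lambda^\alpha)$ if, for every $R$ and every momentum derivative $\partial^w$,

$$
|\partial^wF|\le\Lambda^{\alpha-|w|}\times\text{a polynomial in }\log(\Lambda_0/\Lambda)
$$

whenever $\Lambda\le\Lambda_0$ and all momenta, including that of $\zeta$, are at most $R\Lambda$.

The linearized BRST operator is $Q=Q_0+Q_1$. The Yang-Mills part $Q_1$ has two derivatives, while

$$
Q_0c=0,\quad Q_0a_\mu=\partial_\mu c,\quad Q_0\rho_\mu\propto\kappa\,\epsilon_{\mu\nu\lambda}\partial_\nu a_\lambda,\quad Q_0\sigma\propto\partial_\mu\rho_\mu.\tag8
$$

The Appendix proves the following induction step. Let $F=L$ with $\alpha=3$, or, once $L$ has been bounded, $F=L'$ with $\alpha=4$. Order the pairs $(\ell,n)$ first by $\ell$ and then by $n$, and suppose that $F_{\ell',n'}=O(\Lambda^{\alpha-n'})$ for all earlier pairs. Then there is a $\Lambda$-independent polynomial $P$, of degree less than $\alpha-n$, such that

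$$
F_{\ell,n}=P+O(\Lambda^{\alpha-n}).\tag9
$$

Moreover, the limit $F^0$ as $\Lambda\to0$ exists at non-exceptional momenta, and

$$
F^0_{\ell,n}(tp)=P(tp)+O(t^{\alpha-n}\log^rt),\qquad QF^0_{\ell,n}=0.\tag{10}
$$

For $L'$, the momentum of $\zeta$ may be either one of the non-exceptional momenta or zero. The polynomial $P$ has ghost number zero and is invariant under rotations and $\mathfrak h$. By (10), its part of lowest degree is annihilated by $Q_0$.

Apply this first to $L$. The only possible $P$ is a gluon mass term $\int(a_\mu,\beta a_\mu)$. This is annihilated by $Q_0$ only if $\beta=0$. Hence $L_{\ell,n}=O(\Lambda^{3-n})$ for all $\ell$ and $n$.

Next let $\lambda$ be a parameter for which ${\cal O}=\partial{\cal L}/\partial\lambda$ is an $H$-invariant density. Any parameter of ${\cal L}_{\rm mass}$ qualifies, and so does the $1/g^2$ in ${\cal L}_H$. We insert

$$
S'=\int\zeta\,{\cal O}+\Big\{S,\int\zeta X\Big\},\qquad X=(\rho_\mu,za_\mu)+(\sigma,yc).\tag{11}
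$$

Here $S$ is the action without the $b$ term, and the antibracket pairs $a$ with $\rho$ and $c$ with $\sigma$. The second term is thus a local rescaling of the fields by $\mathfrak h$-invariant matrices $z$ and $y$. Both terms are BRST invariant for arbitrary $\zeta(x)$. We claim that $z$ and $y$ can be chosen, order by order, so that

$$
L'_{\ell,n}=O(\Lambda^{4-n})\qquad\text{for all }\ell\text{ and }n\ge1.\tag{12}
$$

At step $(\ell,n)$, the polynomial $P$ is a scalar made of $n$ fields and at most $3-n$ derivatives. Since $\zeta$ carries an arbitrary momentum, the condition from $Q_0$ holds for the density itself, with no freedom to add a total derivative.

Now (8) is the sequence gradient, curl, divergence. By the Poincaré lemma, its cohomology on local polynomials is generated by the undifferentiated $c$ [17], and it contains only constants at ghost number zero. The lowest part of $P$ is therefore $Q_0X'$, where $X'$ has ghost number $-1$, $n$ fields, and at most $2-n$ derivatives. By averaging, we may take $X'$ invariant.

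For $n=1$ the only candidate is $\partial_\mu\rho_\mu$, which $Q_0$ annihilates. For $n\ge3$ there is no candidate. For $n=2$, $X'$ has the form of $X$ in (11). So $P=0$ unless $n=2$, and in that case it is cancelled by the $\ell$-loop terms of $z$ and $y$. These do not alter earlier steps, which proves (12).

The matrices can be restricted further. By $\mathfrak h$-invariance, they are scalars on each simple ideal and preserve the center. The central components of $\rho$ occur in no vertex. They are thus absent from $P$ at each step, and $z=y=0$ on the center.

To see that $y=0$ altogether, consider $L'$ with legs $\sigma,c,c$ and all momenta zero. Graphs reducible through a massless line vanish because $K^\Lambda(0)=0$. In any other loop graph, an external $c$ enters a vertex $(\partial_\mu\bar c,[a_\mu,c])$ whose other two lines are internal and carry the same momentum. This vanishes because the gluon is transverse, as in Taylor's argument [18]. Only the $\Lambda$-independent tree term, proportional to $y$, is left. By (12) it is zero.

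Now set $\zeta=1$. The insertion (11) becomes $\partial_\lambda$ together with a constant rescaling of $a$ and the opposite rescaling of $\bar c$; the Landau condition is unaffected. Equations (10) and (12) show that this combination is suppressed by $t\log^rt$. Integrating in $\lambda$, we find that a change of $\lambda$ alters the long distance Green functions only by $a\to Za$, $\bar c\to Z^{-1}\bar c$. This multiplies $Z_m$ by $Z^{-2}$ and $\tilde Z$ by $Z$, so

$$
\partial_\lambda\kappa_j(p)=O(p\log^rp).\tag{13}
$$

It remains to connect the Higgs theory to the pure one. Only $H$-invariance was used above, so we are free to deform the massive sector. First replace ${\cal L}_{\rm mass}$ by

$$
u\,{\cal L}_{\rm mass}+(1-u)\,{\cal L}_{\rm free},\qquad0\le u\le1.\tag{14}
$$

In ${\cal L}_{\rm free}$, every component of $W,\phi,\eta$ has kinetic operator $-\hat D^2+m^2$, and there are no other couplings. The Hermitian parts of the kinetic operators stay positive, by (4). The argument therefore applies with $\lambda=u$ on the whole interval.

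At $u=0$ we take $\lambda=\log m$ and let $m\to\infty$. Some care is needed to interchange this limit with $t\to0$. At the fixed cutoff $\Lambda_0$, the large mass expansion [19] replaces the subgraphs containing massive lines by local vertices. A vertex with $n$ legs, $w$ derivatives and $\nu$ powers of $g^2$ or $M$ scales as $m^{3-n-w-\nu}$, up to logarithms.

For $\nu=0$, the vertices come from the determinant of $-\hat D^2+m^2$. It is gauge invariant and parity even, so it begins with $F^2/m$. For $\nu\ge1$, a vertex can survive only if $n+w\le2$, which leaves $(a_\mu,\beta a_\mu)$ and $\zeta\,\partial_\mu a_\mu$. At the first loop order where one of these appeared, the BRST identity (A3) would require $Q$ to annihilate it. So neither appears.

The same counting holds with either term of (11) inserted. Hence at $\Lambda_0$ the graphs containing massive lines are $O(m^{-1}\log^rm)$, together with their derivatives, on bounded sets of momenta.

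The constants in our estimates depend only on finitely many such bounds at $\Lambda_0$. Those for $L'$ and $z$ are linear in the data for ${\cal O}$. Both $z$ and the error term therefore carry a factor $m^{-1}\log^rm$, uniformly in $t$, and can be integrated over $\log m$ up to infinity. At fixed $t$, the Green functions tend to those of the pure theory. This proves the statement about Green functions.

Finally, the pure theory is ultraviolet finite [6], so its $\kappa_j(p)$ depends only on $\kappa$ and $p/M$. Equation (13) with $\lambda=1/g^2$ then gives $p\,\partial_p\kappa_j(p)=O(p\log^rp)$. The limit $p\to0$ therefore exists, and (7) follows.

The abelian part of the pure theory is free. The Chern-Simons matrix of the unbroken $U(1)$ factors is thus uncorrected to all orders. For a simple factor, define $C_j$ by $-{\rm tr}_{\mathfrak h}({\rm ad}X\,{\rm ad}Y)=C_j(X,Y)$ on $\mathfrak h_j$. The known value in the pure theory gives

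$$
\kappa_j=\kappa+\frac{C_j}{4\pi}\,{\rm sgn}\,\kappa.\tag{15}
$$

This value is established by direct calculation through two loops [5,6], where the group enters only through $C_j$. Beyond two loops it rests on Ref. [7] and the assumption made there. Equation (7) does not depend on that assumption.

For simple $G$, normalize the long roots to unit length, so that $k=4\pi\kappa$ is the level. If $\mathfrak h_j$ has embedding index $I_j$ and dual Coxeter number $h_j^\vee$, then $C_j=h_j^\vee/I_j$. Its renormalized level is the integer

$$
k_j=4\pi I_j\kappa_j=I_jk+h_j^\vee\,{\rm sgn}\,k.\tag{16}
$$

As a check, consider the background gauge of Ref. [10] at one loop, with both external legs in $\mathfrak h_j$. The gauge-Higgs loop drops out because $av=0$. Since ${\cal M}$ commutes with $\mathfrak h$, the two lines of each gauge loop have equal masses. The odd polarization is then $\frac12C_j\Pi^{Ia}$ plus multiples of $\Pi^{Ib}$, one for each $W$ mass, in the notation of that paper. The values found there, $\Pi^{Ia}(0)={\rm sgn}\,\kappa/2\pi$ and $\Pi^{Ib}(0)=0$, reproduce (15).

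We can now decide when the shift belongs to a single coefficient $\kappa_G$, the rest being would be terms. Take $G$ simple and $\mathfrak h\ne0$. By the discussion of (5), this happens exactly when all factors of $H$, including the center, have the same coefficient. By (15), the Killing form of $\mathfrak h$ must then be a multiple of $(\,,)$.

This condition is topological. The class $p_1(G/H)$ is a nonzero multiple of the Chern-Weil image of

$$
{\rm tr}_{\mathfrak m}({\rm ad}X)^2={\rm tr}_{\mathfrak g}({\rm ad}X)^2-{\rm tr}_{\mathfrak h}({\rm ad}X)^2,\qquad X\in\mathfrak h.
$$

By Cartan's theorem [20], an invariant quadratic form on $\mathfrak h$ has zero image exactly when it is the restriction of an invariant form on $\mathfrak g$. The first term on the right is such a restriction. Thus, to every order at which (15) holds,

$$
\kappa_G\ \text{exists}\quad\Longleftrightarrow\quad p_1(G/H)=0\ \text{ in }H^4(G/H;\mathbb R).\tag{17}
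$$

When $p_1\neq0$, the failure occurs already at one loop. The shift must then be written as a Chern-Simons term for $H$ alone, of the kind known from gauged sigma models [21].

In both families of Ref. [10] the vacuum manifold is a sphere, so $p_1=0$. In the normalizations used there, $C=N-1$ for $SU(N)$ and $C=2(N-3)$ for $SO(N)$, with $N\ge3$. Equation (15) gives back the two results of that paper.

For a real adjoint Higgs field, $v\ne0$ lies in the center of $\mathfrak h$, where the shift is zero. So $\kappa_G$ exists only if $\mathfrak h$ is abelian, and then $\kappa_G=\kappa$ to all orders. For $SU(N)$, let $v$ have eigenvalues $v_j$ with multiplicities $n_j$, as with $V\propto{\rm tr}\prod_j(\Phi-v_j)^2$. Each $SU(n_j)$ with $n_j\ge2$ has level $k+n_j\,{\rm sgn}\,k$, and the $U(1)$ factors are unshifted.

For a complex adjoint field of $SU(N)$, take the self-dual potential [22]. In suitable units it is

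$$
V\propto{\rm tr}\,E^\dagger E,\qquad E=[[\Phi,\Phi^\dagger],\Phi]-2\Phi.
$$

Its vacua are the raising operators $J_+$ of the $N$-dimensional representations of $SU(2)$. The Appendix checks that all of them satisfy our condition on $V''$. If the $j$-dimensional irreducible representation occurs $n_j$ times, then $\mathfrak h$ is the traceless part of $\bigoplus_j\mathfrak u(n_j)$, and $SU(n_j)$ has index $j$. Hence

$$
k_j=jk+n_j\,{\rm sgn}\,k\qquad(n_j\ge2).\tag{18}
$$

A single coefficient exists only if all $n_j\le1$, or if only one $j$ occurs. In the second case, with $n_j\ge2$, it is $4\pi\kappa_G=k+(n_j/j)\,{\rm sgn}\,k$. For $SU(6)$ with two triplets the shift is $2/3$. The quantization of the coefficient of $G$ found in Ref. [10] therefore does not extend to all adjoint vacua. The quantities that stay integral are the levels (16).

Our argument is perturbative, and we have not included fermions. It also needs a mass gap outside the unbroken gauge sector. Flat directions, or Goldstone bosons of a global symmetry, would bring new massless fields into the polynomial $P$, and such vacua require a separate analysis.

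## Appendix

We prove (9) and (10). Differentiating the graphs with respect to $\Lambda$ gives Polchinski's equation [16]. With indices and ghost signs suppressed, it reads

$$
\Lambda\partial_\Lambda L_{\ell,n}=\frac12\int\!\frac{d^3q}{(2\pi)^3}\,\dot K(q)\,L_{\ell-1,n+2}(q,-q,\ldots)-\frac12\sum L_{\ell_1,n_1+1}\,\dot K\,L_{\ell_2,n_2+1}.\tag{A1}
$$

The sum runs over $\ell_1+\ell_2=\ell$ and over all divisions of the legs, with $n_1+n_2=n$. The kernel $\dot K=\Lambda\partial_\Lambda K^\Lambda$ is $O(\Lambda^{-1})$ and is supported on $\Lambda/2\le|q|\le\Lambda$. The loop is thus ultraviolet convergent, and (A1) holds in three dimensions for the renormalized functions. The functions $L'$ obey its linearization.

We have $L_{0,n}=0$ for $n\le2$, and $L_{\ell,1}=0$ by rotation invariance. So only earlier pairs occur on the right. By hypothesis, the loop term is of order $\Lambda^3\Lambda^{-1}\Lambda^{\alpha-n-2}$, and the bilinear term is of order $\Lambda^{\alpha-n_1-1}\Lambda^{-1}\Lambda^{2-n_2}$. Both are $O(\Lambda^{\alpha-n})$.

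For derivatives with $|w|\ge\alpha-n$, integrate down from $\Lambda_0$, where $F$ is smooth. This gives the bound in (9). For $|w|<\alpha-n$, the flow of $\partial^wF$ at zero momentum is integrable down to $\Lambda=0$. Take these limits as the Taylor coefficients of $P$. Taylor's formula then gives (9).

Next fix non-exceptional momenta $tp_i$, which we call hard. Let $F_{\ell,n;j}$ be the function with the $n$ hard legs and $j$ extra soft legs of momenta at most $\Lambda$. One hard momentum absorbs the sum of the soft ones. At a given order, only finitely many of these functions enter (A1).

We can therefore choose $\epsilon>0$ so that, for $\Lambda\le\Lambda_1=\epsilon t\Lambda_0$, no line $\dot K$ can separate the hard momenta. In the bilinear term they then all lie in one factor. We claim that, at loop orders $\ell'<\ell$ and for $j\ge1$,

$$
|\partial^wF_{\ell',n;j}|\le t^{\alpha-1-n}\Lambda^{1-j-|w|}\times\text{a polynomial in }\log(\Lambda_0/\Lambda),\qquad\Lambda\le\Lambda_1,\tag{A2}
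$$

where the derivatives act on the soft momenta.

At $\Lambda_1$ all momenta are of order $\Lambda_1$, so (A2) follows from the hypothesis. Below $\Lambda_1$, use induction on $(\ell',j)$. Apart from the factor $t^{\alpha-1-n}$, the loop term is of order $\Lambda^2\Lambda^{-1-j}$. The bilinear term is of order $\Lambda^{-j_1}\Lambda^{-1}\Lambda^{2-j_2}$, with $j_1+j_2=j$. Both equal $\Lambda^{1-j}$.

If $\zeta$ has zero momentum, it may also lie in the soft factor. This gives $t^{2-n}\Lambda^{2-j}$, which is within the same bound. Since $1-j-|w|\le0$, integrating down from $\Lambda_1$ proves (A2).

For $j=0$ and loop order $\ell$, the bilinear term vanishes because $\dot K(0)=0$. By (A2), the loop term is at most $t^{\alpha-1-n}\Lambda$ times logarithms. The limit $\Lambda\to0$ therefore exists, and it differs from the value at $\Lambda_1$ by $O(t^{\alpha-n}\log^rt)$. Together with (9) at $\Lambda_1$, this is the first statement in (10).

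The same bound shows that a first order change of $K^\Lambda$, with the size and support of $\dot K$, has no effect as $\Lambda\to0$. Inserting a quadratic vertex differs from varying the cutoff propagator by such a term, proportional to $\chi(1-\chi)$. This justifies treating (11) at $\zeta=1$ as an ordinary derivative and rescaling.

For the BRST identity, let $I$ be the interaction with the massive fields integrated out. It obeys $(Q+\Delta)e^{-I}=0$, where $\Delta$ contracts $a$ with $\rho$ and $c$ with $\sigma$. The Landau gauge propagators satisfy $QK+KQ=1$, the gluon supplying the transverse projector and the ghost the longitudinal one. Since

$$
e^{-L}=\exp\Big(\tfrac12\,\frac{\delta}{\delta\psi}K^\Lambda\frac{\delta}{\delta\psi}\Big)e^{-I},\qquad\psi=(a,c,\rho,\sigma),
$$

commuting $Q$ through the exponential gives the usual cutoff identity [23],

$$
(Q+\Delta_\chi)\,e^{-L}=0,\tag{A3}
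$$

where the contraction in $\Delta_\chi$ carries a factor $\chi(q/\Lambda)$.

Thus $QL$ is the sum of a bilinear term and a loop term, each with a line restricted to $|q|\le\Lambda$. The same is true of $QL'$. At non-exceptional momenta the bilinear term vanishes for small $\Lambda$, since that line cannot separate the hard momenta and tadpoles vanish. By (A2) with $j=2$, the loop term is at most $\Lambda^3\Lambda^{-1}$ times logarithms. Hence $QF^0=0$, which completes the proof of (10).

Lastly, we check the Hessian of the self-dual potential at $\Phi=J_+$, where $[J_+,J_-]=2J_3$. Every variation can be written as $[Y,J_+]+U$ with $[J_-,U]=0$. The anti-Hermitian part of $Y$ is a gauge direction, so take $Y$ Hermitian. Then

$$
\delta E=-2({\rm ad}J_+)^2({\rm ad}J_-)Y+2({\rm ad}J_3-1)U.\tag{A4}
$$

The two terms lie in the complementary subspaces ${\rm im\,ad}J_+$ and $\ker{\rm ad}J_-$. The second vanishes only for $U=0$, since $U$ has non-positive weights. The first vanishes only if $Y=Y_++Y_0+Y_+^\dagger$, where $Y_+$ is a sum of highest weight vectors and $Y_0$ is a singlet. In that case $[Y,J_+]=[Y_+^\dagger-Y_+,J_+]$ is again a gauge direction. So the Hessian is positive in all directions normal to the orbit.
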